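\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\pr}{{\rm pr}}
\begin{document}

\begin{center}
{\LARGE \bf Weak doubly special relativity \\[1mm]
and the persistence of the GZK threshold}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 4mm
\begin{center}
{\large \bf Abstract}
\end{center}

{\bf Can a Planck-scale deformation of kinematics, common to all elementary fields, switch off the Greisen-Zatsepin-Kuzmin (GZK) reaction, at $10^{20}$ eV or at some higher energy? We show that the deformations proposed for this purpose cannot do so if the proton is described as a light-front bound state of quarks and gluons.}

Weak doubly special relativity (WDSR) has a vacuum rest frame. It has been put forward as a way to remove the GZK cutoff or, with intermediate energy thresholds, to let the cutoff appear and then vanish at higher energies. We prove that, if the proton is less deformed than the photon, either it radiates in vacuum or its photopion threshold stays below a fixed multiple of the standard one. The multiple does not depend on the energy or on the size of the deformation. The inequality holds to all orders in the deformation and is asymptotically optimal.

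One-loop Standard Model evolution from the Planck scale enforces the required condition {\it whatever the proton wave function}. The multiple is then at most 4.6 for the quadratic deformation, and at most 15 for all the linear, quadratic and intermediate-threshold models of hep-ph/0601219. For ordinary parton moments these figures become 1.26 and 2.25. Under further conditions on the parton densities, a second inequality covers a common deformation of arbitrary shape and sign. No cosmic-ray data enter the bounds.

\section{Introduction}

In special relativity, a proton of momentum $p$ and mass $m$ can produce a $\pi^0$ on a head-on photon whose energy exceeds
\begin{equation}\label{eps0}
\epsilon_0=\frac{m_\pi(2m+m_\pi)}{4p}\simeq 0.68~{\rm meV}\times\frac{10^{20}~{\rm eV}}{p}
\end{equation}
($\hbar=c=1$). The cosmic microwave background (CMB) then causes the GZK cutoff \cite{GZK}. A very small Lorentz symmetry violation can upset this balance \cite{gon97,CG}.

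Gonzalez-Mestres \cite{gon06} distinguished strong doubly special relativity, where all inertial frames are equivalent, from WDSR, where a deformed relativistic kinematics (DRK) holds in a vacuum rest frame. The usual strong models leave the threshold essentially unchanged (see also \cite{HHM}). He concluded that WDSR is the departure from relativity able to remove the cutoff. He also argued that a small coefficient, or an intermediate energy threshold, could postpone the removal to energies accessible only from space. The observation of a flux suppression at lower energies does not by itself dispose of this last scenario.

Later work has mainly bounded the coefficients of single power laws, using cosmic-ray propagation \cite{Mac,Aug22} or air showers \cite{Aug26,Mar26}; see \cite{AB26} for a review. Combined threshold analyses for power laws are found in \cite{JLM}. The theorems available for general dispersion relations \cite{MJL,BTV} describe the configuration of the particles at a threshold, but do not bound its position.

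Two papers are closest to ours. Gagnon and Moore \cite{GM} expressed the deformation of a hadron, to first order, through parton moments. They evolved these moments in the Standard Model, found the proton to be much less deformed than the photon, and derived limits from the stability of observed cosmic rays. Gonzalez-Mestres \cite{gon08} computed the photon emission threshold of such a composite proton for a quadratic law. He suggested that the GZK cutoff could then be suppressed while slow emission imitated it, and he retained delayed suppression as a possibility. The ideas that compositeness reduces the deformation and that it leads to radiation belong to these authors. For a pure power law treated to first order, a ceiling on the photopion threshold could be extracted from their formulae, although we have not found it stated.

Let $\epsilon_{th}$ be the deformed threshold and $R=\epsilon_{th}/\epsilon_0$. To remove the cutoff, at once or with a delay, $R$ must grow without bound with $p$. {\bf We show that stability of the proton against photon emission puts a ceiling on $R$ which does not depend on $p$.} To our knowledge, the following results are new:

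- an asymptotically optimal ceiling, obtained without expanding in the deformation and without assuming a power law ({\bf Section 3});

- a one-loop derivation of its hypothesis for {\it every} proton wave function, when the deformation is universal at the Planck scale ({\bf Section 4});

- a ceiling for a completely arbitrary bounded deformation function ({\bf Section 5}).

The independence from the wave function is needed because, as stressed in \cite{gon06,gon08}, a proton at these energies may differ from a proton at rest. All our bounds are kinematical. We do not compute photoproduction cross sections.

\section{DRK with a vacuum rest frame \\ and composite hadrons}

We work in the vacuum rest frame, with the $z$ axis along the cosmic ray. We use the additive and conserved quantities $k=(E+k_z)/2$, $\omega=E-k_z$ and ${\bf k}_T$. For an ultra-relativistic particle, $k$ can be identified with the momentum. An elementary species $b$ obeys
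\begin{equation}\label{disp}
\omega=\frac{m_b^2+k_T^2}{2k}-k\,\delta_b(k),
\end{equation}
where $\delta_b$ is bounded on the range of momenta considered. Quadratically deformed kinematics (QDRK) is $\delta=\alpha(ka)^2/2$, where $a$ is the fundamental length. Linearly deformed kinematics (LDRK) is $\delta=\beta ka/2$.

A hadron consists of partons carrying fractions $z_i$ of $k$, with $\sum_i z_i=1$. Giving each parton the deformation (\ref{disp}) yields the light-front Hamiltonian
\begin{equation}\label{ham}
\Omega(k)=\frac{{\cal M}^2+k_T^2}{2k}-k\sum_i z_i\,\delta_i(z_ik).
\end{equation}
Here ${\cal M}^2$ is the undeformed, renormalized mass-squared operator of QCD. It acts on internal variables and does not depend on $k$ \cite{BPP}. In the sector with the quantum numbers of the proton, ${\cal M}^2\geq m^2$.

{\bf Equation (\ref{ham}) defines the class of models we study.} Its first-order expectation value is the formula of \cite{GM}. A pointlike hadron is the special case of a single constituent.

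We write $\omega_\pr(k)$ and $\omega_\pi(k)$ for the bottom of the spectrum of $\Omega(k)$, at $k_T=0$, in the proton and $\pi^0$ sectors. The incoming proton is the exact ground state $\psi$ of $\Omega(p)$. Define
\begin{equation}
\bar M^2=\langle\psi|{\cal M}^2|\psi\rangle,\qquad
U(t)=2p^2\,\Big\langle\psi\Big|\sum_i tz_i\,\delta_i(tz_ip)\Big|\psi\Big\rangle,\qquad 0<t\leq1 .
\end{equation}
Using $\psi$ as a trial state at the lower momentum $tp$, the Rayleigh-Ritz principle gives
\begin{equation}\label{trial}
2p\,\omega_\pr(p)=\bar M^2-U(1),\qquad
2p\,\omega_\pr(tp)\leq \frac{\bar M^2}{t}-U(t).
\end{equation}

Consider the emission of a photon with momentum $xp$. A relative transverse momentum adds $k_T^2/[2px(1-x)]$ to the final $\omega$, and can absorb any positive excess. The proton is therefore {\it stable} against emission precisely when
\begin{equation}\label{stab}
\omega_\pr(p)\leq\omega_\pr((1-x)p)-xp\,\delta_\gamma(xp)\qquad\hbox{for all }0<x<1 .
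\end{equation}
A head-on CMB photon of energy $\epsilon$ has $k=0$ and $\omega=2\epsilon$. The photopion threshold is thus
\begin{equation}\label{thr}
2\epsilon_{th}=\inf_{0<y<1}\big[\,\omega_\pr((1-y)p)+\omega_\pi(yp)-\omega_\pr(p)\,\big].
\end{equation}
A negative value means that pions are emitted even without a target.

To bound $\epsilon_{th}$ from (\ref{stab}) and (\ref{thr}), only {\it upper} bounds on the final-state energies are needed. Trial states provide them, so no perturbative expansion is required.

\section{A ceiling on the threshold for stable protons}

We make two assumptions, with constants $N>0$ and $0<r<1$.

(A) The deformations of the photon, quarks and gluons are subluminal and grow no faster than $k^N$:
\[
0\leq x^N\delta_b(k)\leq\delta_b(xk)\qquad (0<x\leq1,\ k\leq p).
\]

(B) The proton is less deformed than the photon:
\[
\Big\langle\psi\Big|\sum_i z_i\,\delta_i(z_ip)\Big|\psi\Big\rangle\leq r\,\delta_\gamma(p).
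\]
The functions $\delta_b$ may differ from one species to another.

{\bf If (A) and (B) hold and the proton is stable at momentum $p$, then for every $x$ with $r<x^{N+1}<1$:}
\begin{equation}\label{Vmax}
V\equiv2p^2\delta_\gamma(p)\leq\frac{m^2\,x}{(1-x)(x^{N+1}-r)},
\end{equation}
\begin{equation}\label{main}
R\leq\frac{2m\sqrt{1+\Gamma}+m_\pi}{2m+m_\pi},\qquad
\Gamma=\frac{rx}{1-x}\,\max\Big\{\frac{N+1}{x^{N+1}-r},\ \frac{N+2}{x^{N+1}}\Big\}.
\end{equation}

\subsection{Proof}

Set $U=U(1)$ and $D=\bar M^2-m^2\geq0$. Assumption (B) reads $U\leq rV$. Since all $\delta_i\geq0$, the undeformed hadrons, used as trial states, give
\begin{equation}\label{undef}
\omega_\pr(k)\leq\frac{m^2}{2k},\qquad \omega_\pi(k)\leq\frac{m_\pi^2}{2k}.
\end{equation}
At $k=p$, the first inequality and (\ref{trial}) imply $D\leq U$.

Insert (\ref{undef}) for the recoiling proton in (\ref{stab}), and use $\delta_\gamma(xp)\geq x^N\delta_\gamma(p)$. This gives
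\[
D-U+x^{N+1}V\leq m^2\frac{x}{1-x}.
\]
With $D\geq0$ and $U\leq rV$, this is (\ref{Vmax}). With $V\geq U/r$ instead, it gives
\begin{equation}\label{DU}
D+AU\leq m^2\frac{x}{1-x},\qquad A=\frac{x^{N+1}-r}{r}>0 .
\end{equation}

Next, (A) and Bernoulli's inequality imply
\[
U(1-y)\geq(1-y)^{N+1}U\geq U-(N+1)yU .
\]
In (\ref{thr}), use (\ref{trial}) for the proton and (\ref{undef}) for the pion. For every $y$,
\begin{equation}\label{phase}
4p\,\epsilon_{th}\leq\bar M^2\frac{y}{1-y}+(N+1)yU+\frac{m_\pi^2}{y}
\leq M_*^2\frac{y}{1-y}+\frac{m_\pi^2}{y},
\end{equation}
where $M_*^2=m^2+D+(N+1)U$. The choice $y=m_\pi/(M_*+m_\pi)$ gives $4p\,\epsilon_{th}\leq m_\pi(2M_*+m_\pi)$.

It remains to bound $M_*$. If $U=0$, then $D=0$ and $M_*=m$. Otherwise, the ratio $[D+(N+1)U]/[D+AU]$ is monotonic in $D/U\in[0,1]$. It is therefore at most the larger of $(N+1)/A$ and $(N+2)/(A+1)$. By (\ref{DU}), $M_*^2\leq m^2(1+\Gamma)$, which proves (\ref{main}).

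The estimate (\ref{phase}) holds for each $y$, and the transverse term is undeformed. Hence every final state $(y,{\bf k}_T)$ open in special relativity at momentum $p/(1+\Gamma)$ is also open, on the same photon, to a stable deformed proton of momentum $p$.

\subsection{Optimality}

{\bf The restriction $r<1$ cannot be weakened, and (\ref{main}) is asymptotically exact as $r\to1$.} Take pointlike hadrons, with $\delta_\gamma\propto k^N$, $\delta_\pr=r\delta_\gamma$ and $\delta_\pi=0$. Conditions (\ref{stab}) and (\ref{thr}) become
\begin{gather}
V\big[x^{N+1}-r+r(1-x)^{N+1}\big]\leq m^2\frac{x}{1-x},\label{ex1}\\
4p\,\epsilon_{th}=\min_y\Big\{m^2\frac{y}{1-y}+\frac{m_\pi^2}{y}+rV\big[1-(1-y)^{N+1}\big]\Big\}.\label{ex2}
\end{gather}
For $N=2$, (\ref{ex1}) is the emission condition of \cite{gon08}. At large $V$, the minimum in (\ref{ex2}) is asymptotic to $2m_\pi\sqrt{(N+1)rV}$.

- If $r\geq1$, the bracket in (\ref{ex1}) is never positive. The proton is always stable and $R\to\infty$. The mechanism of \cite{gon97,gon06} operates at $r=1$.

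- If $r\to1$ from below, the relevant $x$ is close to 1 and the bracket is $(1-r)-(N+1)(1-x)$ to leading order. The largest stable $V$ is asymptotic to $4(N+1)m^2/(1-r)^2$. There,
\[
R\sim\frac{4(N+1)\,m}{(2m+m_\pi)(1-r)},
\]
which is also the asymptotic value of (\ref{main}) minimized over $x$.

The bound is already close at moderate $r$. For $N=2$ and $r=0.35$, the example is stable up to $V\simeq21.35\,m^2$, where $R\simeq4.45$. Equation (\ref{main}) with $x=0.85$ gives $R\leq4.60$.

\subsection{The emission length}

It was suggested in \cite{gon08} that the emission might be slow enough to allow propagation over large distances. The following estimate, which is not used in the proofs, indicates otherwise.

Neglect the deformation of the proton. The emitted photon is then spacelike, with $Q^2=2(xp)^2\delta_\gamma(xp)$. The elastic vertex of the equivalent-photon method \cite{Bud}, with the two-body phase space $dx/8\pi$, gives the rate
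\[
\frac{dW}{dx}=\frac{\alpha_{em}}{2p}\Big\{Q^2G_M^2+\frac{2}{x^2}\big[(1-x)Q^2-x^2m^2\big]\frac{4m^2G_E^2+Q^2G_M^2}{4m^2+Q^2}\Big\}.
\]
The square bracket equals $k_T^2\geq0$. For QDRK, emission starts at $x=2/3$, where $Q^2\simeq1.2$ GeV$^2$ and the measured magnetic form factor is $G_M\simeq0.4$. At $p=10^{20}$ eV, the first term alone gives an emission length of about $3~{\rm cm}/\Delta x$, where $\Delta x$ is the allowed range of $x$. The length 3 cm is twenty-five orders of magnitude below 10 Mpc. We therefore regard the onset of emission as the end of the proton spectrum.

\section{QDRK and LDRK generated at the Planck scale}

Let all Standard Model fields have the same deformation $\delta\geq0$ at the renormalization scale $\Lambda=M_{Pl}=1.22\times10^{19}$ GeV. Suppose that
\begin{equation}\label{slopes}
x^N\delta(k)\leq\delta(xk)\leq x^n\delta(k)\qquad(0<x\leq1),
\end{equation}
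with $n=1$ or 2. As in the definition of DRK, we assume that no momentum-independent velocity differences are generated; this is the naturalness problem of \cite{Col}. We work at one loop with the Standard Model field content, and neglect the Yukawa couplings of the first two generations.

The last term of (\ref{ham}) is a weighted integral of parton number operators. It therefore evolves with the Altarelli-Parisi kernels \cite{AP,GM}. At a lower scale $\mu$,
\begin{equation}\label{conv}
\delta_b(k)=\int_0^1{\cal E}_b(dz)\,\delta(zk).
\end{equation}
The probability measure ${\cal E}_b$ describes how the momentum of a quantum $b$, defined at $\mu$, is shared among quanta defined at $\Lambda$. Thus each $\delta_b$ inherits (\ref{slopes}), and (A) holds. Moreover,
\[
\delta_b(k)\leq c_b\,\delta(k),\qquad c_b=\int z^n\,{\cal E}_b(dz)\leq1 .
\]

{\bf At $\mu=m_b$, the bottom quark mass, assumption (B) holds for every state $\psi$, with}
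\begin{equation}\label{rval}
r=0.70\,s_1\quad(n=1),\qquad r=0.35\,s_2\quad(n=2),
\end{equation}
where $s_n=\langle\psi|\sum_iz_i^{n+1}|\psi\rangle\leq1$. We derive this in the next two subsections.

\subsection{Quarks and gluons}

Put $\tau=\ln(\Lambda^2/\mu^2)$. A light quark field $b$ obeys
\begin{equation}\label{quark}
\frac{dc_b}{d\tau}=\sum_G\frac{\alpha_GC_G}{2\pi}\,\big(-l_n\,c_b+j_n\,c_G\big).
\end{equation}
The sum runs over the gauge groups, $C_G$ is the Casimir or squared charge of $b$, and $c_G$ refers to the gauge boson. With $n_f$ active flavours, the gluon obeys
\begin{equation}\label{gluon}
\frac{dc_g}{d\tau}=\frac{\alpha_s}{2\pi}\Big[-g_n\,c_g+\sum_{f=1}^{n_f}\Big(u_n\,c_f-\frac{c_g}{3}\Big)\Big],
\end{equation}
where $c_f$ is averaged over chiralities. The constants are moments of the splitting functions:
\begin{align*}
l_n&=\int_0^1\frac{1+z^2}{1-z}\,(1-z^{n+1})\,dz, & l_1&=\tfrac{25}{12}, & l_2&=\tfrac{157}{60},\\
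j_n&=\int_0^1z^n\,[1+(1-z)^2]\,dz, & j_1&=\tfrac{7}{12}, & j_2&=\tfrac{11}{30},\\
u_n&=\int_0^1z^{n+1}\,[z^2+(1-z)^2]\,dz, & u_1&=\tfrac{7}{30}, & u_2&=\tfrac{11}{60},\\
g_n&=3\int_0^1\frac{[1-z(1-z)]^2}{z(1-z)}\,[1-z^{n+1}-(1-z)^{n+1}]\,dz, & g_1&=\tfrac{21}{5}, & g_2&=\tfrac{63}{10}.
\end{align*}

Let $q$ be the largest $c_b$ among the gluon and the $u,d,s,c$ fields. Let $q_*=j_n/l_n$, which equals $7/25$ for $n=1$ and $22/157$ for $n=2$. Suppose that $q\geq q_*$.

- If a quark attains the maximum, each electroweak term in (\ref{quark}) is at most zero, because $c_G\leq1$. The QCD term is at most $-(\alpha_s/2\pi)\frac43(l_n-j_n)\,q=-(\alpha_s/2\pi)(n+1)\,q$.

- If the gluon attains the maximum, each light flavour contributes at most zero to the sum in (\ref{gluon}), because $u_n<1/3$. The two heavy flavours contribute at most $2u_n$. Now $-g_nq+2u_n\leq-(n+1)q$ holds for $q\geq7/33$ if $n=1$, and for $q\geq1/9$ if $n=2$. Both values lie below $q_*$.

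In either case the right derivative of $q$ is at most $-(n+1)(\alpha_s/2\pi)\,q$. Since $q=1$ at $\Lambda$,
\begin{equation}\label{qbound}
q\leq\max\{q_*,\,e^{-(n+1)\xi}\},\qquad\xi=\int\frac{\alpha_s}{2\pi}\,d\tau .
\end{equation}
Starting from $\alpha_s(M_Z)=0.118$, one-loop running gives $1/\alpha_s=4.72$, $9.26$ and $52.5$ at $m_b=4.2$ GeV, $m_t=173$ GeV and $M_{Pl}$. Therefore
\[
\xi=\tfrac{6}{23}\ln\tfrac{9.26}{4.72}+\tfrac27\ln\tfrac{52.5}{9.26}\simeq0.67 .
\]
Then $e^{-2\xi}\simeq0.26<7/25$ and $e^{-3\xi}\simeq0.134<22/157$, so that $q\leq q_*$ at $\mu=m_b$. Together with (\ref{slopes}), this gives
\begin{equation}\label{had}
\Big\langle\psi\Big|\sum_i z_i\,\delta_i(z_ip)\Big|\psi\Big\rangle\leq q_*\,s_n\,\delta(p).
\end{equation}

\subsection{The photon}

As $\delta\geq0$, a lower bound follows from keeping only the weight of ${\cal E}_\gamma$ at $z=1$. The probability that an abelian gauge boson does not split between two scales is the ratio of its couplings at those scales. At $M_Z$, the hypercharge boson makes up the fraction $\cos^2\theta_W=\alpha_{em}/\alpha_Y$ of the photon. The weight at $z=1$ is thus at least
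\[
\frac{\alpha_{em}(\mu)}{\alpha_{em}(M_Z)}\cdot\frac{\alpha_{em}(M_Z)}{\alpha_Y(M_Z)}\cdot\frac{\alpha_Y(M_Z)}{\alpha_Y(\Lambda)}
\geq\frac{\alpha_{em}(0)}{\alpha_Y(\Lambda)} .
\]
One-loop running gives
\[
\frac{1}{\alpha_Y(M_{Pl})}=98.4-\frac{41}{12\pi}\ln\frac{M_{Pl}}{M_Z}\simeq55.5 .
\]
Hence $\delta_\gamma(p)\geq0.404\,\delta(p)$. Dividing (\ref{had}) by this inequality establishes (\ref{rval}).

The evolution (\ref{conv}) is linear in $\delta$, and is valid at scales with $\mu^2\gg2k^2\delta_b(k)$. Let $p_c$ be the momentum at which photon emission first becomes allowed. For $p<p_c$, (\ref{Vmax}) keeps these invariants below about $(10~{\rm GeV})^2$ for the photon and light partons, in all the cases tabulated below. Nonlinear effects thus concern only the lower end of an evolution spanning eighteen decades in $\mu$, and lie beyond leading-logarithmic accuracy.

\subsection{Power laws and intermediate energy thresholds}

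The threshold models of \cite{gon06}, including its hybrid ones, are
\[
\delta(k)\propto k'^{\,\sigma}k^{\,n-\sigma},\qquad k'=\sqrt{k^2+k_0^2}-k_0,\qquad0\leq\sigma\leq n .
\]
We have $d\ln k'/d\ln k=1+k_0/\sqrt{k^2+k_0^2}$, which lies between 1 and 2. All these models therefore satisfy (\ref{slopes}) with $N=2n$, for every $k_0$ and every normalization. Pure power laws have $N=n$.

Equations (\ref{main}) and (\ref{rval}) give the following ceilings for $p<p_c$. The first group of columns uses only $s_n\leq1$. The second assumes $s_1\leq1/5$ and $s_2\leq1/15$, the moments of the counting-rule momentum density $4(1-z)^3$. These are reference values for an ordinary proton, not a fit.

\begin{center}
\begin{tabular}{l|c|ccc|ccc}
 & & \multicolumn{3}{c|}{any wave function} & \multicolumn{3}{c}{ordinary moments}\\
Model & $(n,N)$ & $r$ & $x$ & $R\leq$ & $r$ & $x$ & $R\leq$\\ \hline
QDRK & (2,2) & 0.35 & 0.85 & {\bf 4.6} & 7/300 & 2/3 & {\bf 1.26}\\
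QDRK with thresholds & (2,4) & 0.35 & 0.90 & {\bf 7.7} & 7/300 & 0.80 & {\bf 1.61}\\
LDRK & (1,1) & 0.70 & 0.91 & {\bf 10} & 0.14 & 0.65 & {\bf 1.65}\\
LDRK with thresholds & (1,2) & 0.70 & 0.94 & {\bf 15} & 0.14 & 0.75 & {\bf 2.25}
\end{tabular}
\end{center}

Any steeper threshold with finite $N$ also gives a finite ceiling. For comparison, Table II of \cite{GM} gives $\sum_b\int z^3f_b\,dz=0.00546$ for the proton and $0.769$ for the photon, at the scale $10^{11}$ GeV. For QDRK universal at that scale, and with the undeformed wave function, this means $r\simeq0.0071$. Equation (\ref{main}) with $x=2/3$ then gives $R\leq1.09$.

\subsection{Absence of energy-delayed effects}

For pointlike hadrons with universal QDRK, the deformation adds $3Vy(1-y)$ to the standard threshold expression, where $V=\alpha a^2p^4$. At large $p$ this gives
\[
\epsilon_{th}\simeq\tfrac{\sqrt3}{2}\,m_\pi\sqrt\alpha\;a\,p .
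\]
The threshold rises with $p$ and eventually leaves the CMB spectrum, however small $\alpha$ is. This is the delayed removal of the cutoff.

For the composite proton, denoting by $R_{max}$ the entry of the table, we have instead
\begin{equation}\label{final}
\epsilon_{th}\leq R_{max}\times0.68~{\rm meV}\times\frac{10^{20}~{\rm eV}}{p}\qquad(p<p_c).
\end{equation}
{\bf This ceiling falls as $1/p$ until the proton begins to radiate, so there is no range of stable momenta in which the reaction closes asymptotically.} For QDRK, a head-on 1 meV photon is above threshold for all $p$ between $3.2\times10^{20}$ eV and $p_c$, whatever $\alpha$ and $\psi$ may be. With ordinary moments, the lower figure is $8.6\times10^{19}$ eV.

The momentum $p_c$ is finite. For QDRK with $a=1/M_{Pl}$, we have $V\geq0.404\,\alpha p^4/M_{Pl}^2$, while (\ref{Vmax}) gives $V\leq21.5\,m^2$. Therefore
\begin{equation}\label{pc}
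p_c\leq9.2\times10^{18}\,\alpha^{-1/4}~{\rm eV}
\end{equation}
for any wave function. The value $\alpha=10^{-6}$, proposed in \cite{gon06} to remove the cutoff, makes the proton radiate before $3\times10^{20}$ eV.

\section{On deformations of arbitrary shape and sign}

Assumption (A) excludes steps, oscillations and superluminal ranges. It can be dropped if more is known about the parton densities.

In this section, one bounded measurable function $\delta$ applies to the photon and to all partons in (\ref{ham}). Let $w(z)$ be the momentum density of the partons in $\psi$, and $w_\pi(z)$ that of the undeformed pion. Both integrate to 1 and are set to zero for $z>1$. Assume that $z^\lambda w(z)$ is nonincreasing for some $0<\lambda\leq1$, and define
\[
\kappa=\int_0^1\frac{w(z)}{(1-z)^2}\,dz,\qquad
\ell(y)=\sup_{0<z<y}\frac{w_\pi(z/y)}{w(z)} .
\]

{\bf If $\kappa$ and $\ell(y)$ are finite and the proton is stable, then, whatever the function $\delta$,}
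\begin{equation}\label{arb}
4p\,\epsilon_{th}\leq\bar M^2\Big[\frac{y^2}{1-y}+\frac{\kappa\,\ell(y)}{\lambda}\Big]+\frac{m_\pi^2}{y}.
\end{equation}

\subsection{Proof}

Put $d(z)=2p^2\delta(zp)/\bar M^2$ and $g(z)=1/(1-z)$. A constant added to $\delta$ drops out of (\ref{stab}) and (\ref{thr}) by momentum conservation. We may therefore assume that $\int wd=0$.

A change of variables gives $U(t)=\bar M^2\int w(z/t)\,d(z)\,dz$. Hence
\[
U(1)-U(1-x)=\bar M^2x\int K_xd,\qquad K_x(z)=\frac{w(z)-w(z/(1-x))}{x}.
\]
The kernel has $\int K_x=1$. The hypothesis on $w$ gives
\[
w(z/(1-x))\leq(1-x)^\lambda w(z)\leq(1-\lambda x)\,w(z).
\]
So $L_x=K_x-\lambda w$ is nonnegative and has integral $1-\lambda$, and $\int K_xd=\int L_xd$. This decomposition is Doeblin's minorization, familiar from the theory of Markov chains \cite{MT}.

By (\ref{trial}), the stability condition (\ref{stab}) implies
\begin{equation}\label{sub}
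d(x)\leq g(x)+\int K_xd\leq g(x)+S,\qquad S=\sup_x\int L_xd<\infty .
\end{equation}
The function $h(t)=\int w(z)\,t\,(1-tz)^{-1}dz$ is convex, with $h'(1)=\kappa$. It follows that
\[
\int K_xg=\frac{h(1)-h(1-x)}{x}\leq\kappa .
\]
Write $\bar g=\int wg$. Integrating (\ref{sub}) against $L_x$ and taking the supremum gives $S\leq\kappa-\lambda\bar g+(1-\lambda)S$, that is, $S+\bar g\leq\kappa/\lambda$. The function $e=g+S-d$ thus satisfies
\[
e\geq0,\qquad\int we=\bar g+S\leq\frac{\kappa}{\lambda}.
\]

For the pion, use the undeformed state as a trial state. Its mean deformation is $H=\int w_\pi(z)\,d(yz)\,dz$. Since $g\geq1$ and $w_\pi(z/y)\leq\ell(y)\,w(z)$,
\[
H\geq1+S-\frac1y\int w_\pi(z/y)\,e(z)\,dz\geq1+S-\frac{\kappa\,\ell(y)}{\lambda y}.
\]
Finally, (\ref{trial}) and (\ref{thr}) give
\[
4p\,\epsilon_{th}\leq\bar M^2\Big[\frac{y}{1-y}+y\Big(\int K_yd-H\Big)\Big]+\frac{m_\pi^2}{y}.
\]
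Inserting $\int K_yd\leq S$ and the bound on $H$ proves (\ref{arb}).

\subsection{The role of the small-$z$ rise}

A rise of the form $z^{-\lambda}$ is observed in deep inelastic scattering \cite{H1}, although its continuation to arbitrarily small $z$ is an assumption. As an example, take
\[
w\propto z^{-1/4}(1-z)^3,\qquad w_\pi\propto z^{-1/4}(1-z)^2,
\]
and $\bar M=m$, as holds to first order in $\delta$. Then $\kappa=55/32$. The ratio of the normalizations is $4/5$, and $(1-z/y)^2\leq(1-z)^3$ for $z<y\leq2/3$. So $\ell(y)=\frac45\,y^{1/4}$ in this range. With $y=0.035$, (\ref{arb}) gives {\bf $R<9.7$ for every deformation function}. We do not claim that this constant is optimal.

The condition $\lambda>0$ cannot simply be omitted. Consider first-order kinematics with $w=4(1-z)^3$ and $w_\pi=3(1-z)^2$. Take $d=-1/(6z_0^2)$ for $z<z_0$ and $d=0$ otherwise. Since $0\leq K_x(z)\leq12z/(1-x)$, we have
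\[
g(x)+\int K_xd\geq0\geq d(x),
\]
and the proton is stable. For $y\geq z_0$, the pion term $-yH$ is at least $1/(6z_0)$. For $y<z_0$, the pion mass term is at least $m_\pi^2/z_0$. Thus $4p\,\epsilon_{th}\geq m_\pi^2/z_0$, and $R$ is unbounded as $z_0\to0$.

\section{Conclusion}

{\bf A vacuum rest frame is not enough to remove the GZK threshold.} Within the subluminal class (A), an unbounded shift requires a proton asymptotically at least as deformed as the photon. When the deformation is universal at the Planck scale, QCD evolution excludes this for any proton wave function. The negative conclusion reached in \cite{gon06} for strong doubly special relativity thus extends, up to the bounded factors of our table, to the universal WDSR models of that paper once hadrons are composite. Intermediate energy thresholds do not avoid it.

Inequalities (\ref{main}) and (\ref{arb}) are exact consequences of the Hamiltonian (\ref{ham}) and the stated hypotheses. The tabulated numbers also rely on one-loop Standard Model evolution, and would change if new fields altered it. We have not treated nuclei. Nor do we exclude non-universal models in which the proton is as deformed as the photon, or in which the pion has its own superluminal speed \cite{CG,SS}.

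Experiments at the highest energies remain able to test WDSR, but the signal to look for changes. In the universal models it is an abrupt end of the proton spectrum at $p_c$. A closing of the photopion channel at high energy, and the recovery of the flux that would follow, would be evidence against them.

\end{document}
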